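\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[colorlinks,citecolor=red]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[equation]{Remarks}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\ree}{\mathbb{R}^{n+1}}
\newcommand{\car}[1]{\|#1\|_{\mathcal{C}}}
\newcommand{\bmo}[1]{\|#1\|_{\mathrm{BMO}}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Carleson Conditions for Weights: Optimal bounds without doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
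Fefferman, Kenig and Pipher characterized the $A_\infty$ weights among the doubling weights by a Carleson condition on the heat extension. We prove that the logarithm of the $A_\infty$ constant of a weight on $\rn$ is at most $C\sqrt n$ times the Carleson norm, where $C$ is an absolute constant. Neither doubling nor smallness is assumed, and both the linear dependence and the factor $\sqrt n$ are optimal. This answers a question of Bortz, Egert and Saari. The converse linear bound holds for bounded $A_\infty$ constants, and for large ones it fails by exactly a logarithmic factor.

As an application, we obtain the optimal powers in the small constant estimates for elliptic measure under the Dahlberg--Kenig--Pipher condition.
\end{abstract}
\maketitle

\section{Introduction}
\noindent This paper determines the quantitative form of a theorem of Fefferman, Kenig and Pipher \cite{FKP}. Let $\phi(x):=\pi^{-n/2}e^{-|x|^2}$ and $\phi_r(x):=r^{-n}\phi(x/r)$. To a weight $w$ on $\rn$ one attaches the measure
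\[
d\mu_w(r,x):=|\nabla_x\log(\phi_r*w)(x)|^2\,r\,dx\,dr
\]
on $(0,\infty)\times\rn$. Their theorem says that a doubling weight belongs to $A_\infty$ exactly when $\mu_w$ is a Carleson measure. Their estimates contain additive constants and thus give no information on nearly constant weights.

Korey \cite{K1} proved a qualitative version for vanishing Carleson measures. The strongest quantitative result that we know of is due to Bortz, Egert and Saari \cite{BES}. If $w$ is doubling and $\car{\mu_w}$ is small enough, then
\[
\log[w]_{A_\infty}\lesssim\car{\mu_w}^{1/2},\qquad \bmo{\log w}\lesssim\car{\mu_w}^{1/4},
\]
where the constants and the threshold depend on $n$ and on the doubling constant. In the other direction they show $\car{\mu_w}\lesssim(\log[w]_{A_\infty})^{1/2}$ for $[w]_{A_\infty}$ close to $1$. They ask in \cite[Section~5.1]{BES} whether the exponents $1/2$ and $1/4$ in the display can be raised to $1$ and $1/2$, as the dyadic theory \cite{FKP,Buc} suggests. We show that they can. We also remove both hypotheses and find the correct dependence on the dimension. The definitions are collected in Section~\ref{notation.sec}.

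\begin{theorem}\label{main.thm}
There is an absolute constant $C$ such that for every $n\ge1$ and every weight $w$ on $\rn$ with finite heat extension,
\[
\log[w]_{A_\infty}\le C\sqrt n\,\car{\mu_w},\qquad
\bmo{\log w}\le C\Big(n^{1/4}\car{\mu_w}^{1/2}+n^{1/2}\car{\mu_w}\Big).
\]
\end{theorem}

\begin{theorem}\label{converse.thm}
There is a constant $C_n$, depending only on $n$, such that every $w\in A_\infty$ satisfies
\[
\car{\mu_w}\le C_n\log[w]_{A_\infty}\cdot\log\big(e+\log[w]_{A_\infty}\big).
\]
\end{theorem}

\begin{remarks}
(1) The dependence on $\car{\mu_w}$ in Theorem~\ref{main.thm} and on $[w]_{A_\infty}$ in Theorem~\ref{converse.thm} is optimal at both ends of the range. The factor $\sqrt n$ in the $A_\infty$ bound and the factor $n^{1/4}$ in the BMO bound are optimal too, even for arbitrarily small Carleson norms. See Section~\ref{sharp.sec}.\\
(2) Theorem~\ref{main.thm} extends to all non-zero positive measures with finite heat extension, since the Carleson condition forces absolute continuity (Remark~\ref{measure.rmk}). For doubling measures this was shown in \cite{BTZ}.\\
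(3) The doubling hypothesis is described in \cite{BTZ}, with reference to an example from \cite{FKP}, as indispensable for the characterization with general kernels. For the Gaussian kernel that example is no obstruction, see Section~\ref{example.sec}.
\end{remarks}

As in \cite{FKP,BES}, we start from the equation solved by the logarithm of the heat extension. Integrating it over a Carleson box produces lateral boundary terms of size $\car{\mu_w}^{1/2}$. We use Duhamel's formula instead, which has no such terms. It gives an exact expression for the Gaussian analogue of $\log[w]_{A_\infty}$. Heat characteristics of this kind appear in work of Petermichl and Volberg \cite{PV} and of Slavin and Zatitskii \cite{SZ}. To bound the Duhamel integral we need a pointwise gradient estimate. We obtain it without doubling from the Harnack inequality and from the representation of the conditioned heat flow as a mixture of Brownian bridges, an idea familiar from F\"ollmer's work \cite{Fol}.

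This short argument, given in Section~\ref{gauss.sec}, already answers the question of \cite{BES}, with constant $Cn$. One factor $\sqrt n$ is lost when a ball average is dominated by a Gaussian average. Section~\ref{balls.sec} removes the loss. The point is that the ball of radius $\sqrt n$ is dominated by a Gaussian with an \emph{absolute} constant once it has been averaged along the heat flow up to time $n^{-1/2}$. The Carleson condition controls how much the weight changes during that time.

Section~\ref{dkp.sec} contains the application to elliptic measure. It rests on the estimates of Bortz, Toro and Zhao \cite{BTZ}, which in turn use those of David, Li and Mayboroda \cite{DLM}.

\section{Notation}\label{notation.sec}
\noindent The letters $C,c$ denote positive absolute constants, and $C_n,c_n$ denote positive constants depending only on $n$. A weight is a non-negative locally integrable function that does not vanish almost everywhere. It has \emph{finite heat extension} if $\phi_r*w$ is finite for all $r>0$, which is needed to define $\mu_w$. We write $B(x,r)$ for Euclidean balls and $f_B=\fint_Bf$ for mean values.

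\begin{definition}
With suprema over all balls $B=B(x,r)$, we put
\begin{gather*}
[w]_{A_\infty}:=\sup_B w_B\exp\big(-(\log w)_B\big),\qquad
\bmo{f}:=\sup_B\fint_B|f-f_B|,\\
\car{\nu}:=\sup_B\frac{\nu((0,r)\times B)}{|B|}.
\end{gather*}
\end{definition}

Let $p_t(x):=(2\pi t)^{-n/2}e^{-|x|^2/2t}$ and $P_tf:=p_t*f$, so that $\phi_r=p_{r^2/2}$. Throughout,
\[
u(t,x):=P_tw(x),\qquad v:=\log u,\qquad g:=|\nabla v|^2,
\]
where $\nabla$ acts on $x$, and $u(t)$ stands for $u(t,\cdot)$. The heat equation $\partial_tu=\frac12\Delta u$ becomes the identity used in \cite{FKP},
\begin{equation}\label{flow.eq}
\partial_tv-\tfrac12\Delta v=\tfrac12g.
\end{equation}
We work with the four quantities
\begin{align*}
A&:=\log[w]_{A_\infty},&
M&:=\car{\mu_w}=\sup_{x,r}\int_0^{r^2/2}\fint_{B(x,r)}g(t,y)\,dy\,dt,\\
L&:=\sup_{t,x}\sqrt t\,|\nabla v(t,x)|,&
H&:=\sup_{t,x}\big(\log P_tw(x)-P_t\log w(x)\big).
\end{align*}
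None of them changes if $w$ is translated, dilated or multiplied by a constant.

For a probability density $\rho$, let $J_\rho:=\log\int\rho w-\int\rho\log w\in[0,\infty]$. Thus $A$ and $H$ are the suprema of $J_\rho$ over normalized indicators of balls and over Gaussians, respectively. The convex function
\[
\Phi(s):=s-1-\log s\ge0
\]
satisfies, for every constant $k>0$,
\begin{equation}\label{gap.eq}
\int\rho\,\Phi(w/k)=J_\rho+\Phi\Big(\frac1k\int\rho w\Big).
\end{equation}
In particular,
\begin{equation}\label{PPhi.eq}
P_t\Phi(w)\le\Phi(u(t))+H.
\end{equation}
We also record the elementary inequalities
\begin{equation}\label{elem.eq}
|s-1|+|\log s|\le C\big(\sqrt{\Phi(s)}+\Phi(s)\big),\qquad \Phi(s)\le(\log s)^2e^{|\log s|}.
\end{equation}
The first one, together with \eqref{gap.eq} for $k=w_B$, yields the following estimate, which is due to Korey \cite{K2}:
\begin{equation}\label{bmo.eq}
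\bmo{\log w}\le C(\sqrt A+A).
\end{equation}
Hence only the first inequality of Theorem~\ref{main.thm} requires proof. Finally, $G$ denotes a standard Gaussian vector in $\rn$.

\section{Optimal estimates on weights}
\noindent In the first two subsections, $w$ has finite heat extension and $M<\infty$.

\subsection{Case of finite Carleson norm: Gaussian averages}\label{gauss.sec}
We first transfer the Carleson condition from balls to Gaussians without losing dimensional constants.

\begin{lemma}\label{fixed.lem}
For $s,T>0$ and $x\in\rn$,
\[
\int_0^TP_sg(t)(x)\,dt\le(1+e^{T/s})M.
\]
If $T\le ns/6$, then the right hand side can be replaced by $2M$.
\end{lemma}
\begin{proof}
Let $r=\sqrt{2T}$ and let $h$ be the value of $p_s$ on $\partial B(0,r)$. Then
\[
p_s\le\min\{p_s,h\}+p_s(0)1_{B(0,r)}.
\]
The first term is a superposition, of total mass at most $1$, of normalized indicators of balls of radius at least $r$. It contributes at most $M$. The second term contributes at most $M$ times
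\[
p_s(0)|B(0,r)|=\frac{(T/s)^{n/2}}{\Gamma(n/2+1)}.
\]
For every $\lambda>0$ we have $\Gamma(n/2+1)\ge\int_\lambda^\infty y^{n/2}e^{-y}dy\ge\lambda^{n/2}e^{-\lambda}$. Take $\lambda=T/s$ for the first claim and $\lambda=n/2$ for the second.
\end{proof}

\begin{lemma}\label{moving.lem}
Let $I\subset(0,1)$ be an interval, and let $a:I\to[\frac18,\infty)$ and $z:I\to\rn$ be $C^1$. Then
\[
\int_IP_{a(t)}g(t)(z(t))\,dt\le CM\Big(1+\int_I\big(\sqrt n\,|a'|+|z'|\big)\,dt\Big).
\]
\end{lemma}
\begin{proof}
Put $q_t(y):=p_{a(t)-1/16}(z(t)-y)$. By the semigroup law and Lemma~\ref{fixed.lem}, the left hand side equals
\[
\int_I\int q_t\,P_{1/16}g(t)\,dy\,dt\le CM\int\sup_{t\in I}q_t\,dy\le CM\Big(1+\int_I\|\partial_tq_t\|_1\,dt\Big).
\]
It remains to note that $\|e\cdot\nabla p_s\|_1\le s^{-1/2}$ for unit vectors $e$, and that $\|\partial_sp_s\|_1=\frac1{2s}\mathbb E\big||G|^2-n\big|\le\sqrt n/s$.
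\end{proof}

The next lemma replaces the doubling hypothesis.

\begin{lemma}\label{gradient.lem}
We have $L^2\le C\sqrt n\,M$.
\end{lemma}
\begin{proof}
By invariance it is enough to bound $g(1,0)$. Consider the probability measure $d\gamma(z):=p_1(z)w(z)\,dz/u(1,0)$. We claim that
\begin{equation}\label{moment.eq}
\int|z|^2\,d\gamma\le C(n+M).
\end{equation}
Since $p_2(z)=2^{-n/2}e^{|z|^2/4}p_1(z)$, Jensen's inequality gives
\[
\frac14\int|z|^2\,d\gamma\le v(2,0)-v(1,0)+\frac n2\log2.
\]
For $0<s<t$ we have the Harnack inequality (compare \cite{LY})
\[
v(s,x)\le v(t,y)+\frac n2\log\frac ts+\frac{|x-y|^2}{2(t-s)}.
\]
Here it follows directly from the formula for the kernel and the inequality $|y-z|^2/t\le|x-z|^2/s+|x-y|^2/(t-s)$. It shows that $v(t)$ grows at most quadratically, and that
\[
v(2,0)-v(1,0)\le\int p_1\,\big(v(3)-v(\tfrac12)\big)+Cn.
\]
By Lemma~\ref{fixed.lem}, $\int_0^3\int p_1g\le CM$. We may therefore test \eqref{flow.eq} with $p_1$, inserting a cut-off and then removing it by dominated convergence. This gives
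\[
\int p_1\,\big(v(3)-v(\tfrac12)\big)=\frac12\int_{1/2}^3\int p_1\,(g+y\cdot\nabla v)\,dy\,dt\le C(M+n),
\]
and \eqref{moment.eq} follows. As $\nabla v(1,0)=\int z\,d\gamma$, the lemma is proved if $M\ge n$.

Let $M<n$. For $0<t<1$, the identity $\nabla u(1)=P_{1-t}\nabla u(t)$ reads
\[
\nabla v(1,0)=\int q_t\,\nabla v(t),\qquad q_t(y):=\frac{p_{1-t}(y)u(t,y)}{u(1,0)}.
\]
Because $p_{1-t}(y)p_t(y-z)=p_1(z)p_{t(1-t)}(y-(1-t)z)$, the probability density $q_t$ is a mixture of Gaussians with respect to $\gamma$. By Jensen's inequality,
\[
g(1,0)\le\int P_{t(1-t)}g(t)\big((1-t)z\big)\,d\gamma(z).
\]
We average over $t\in(\frac14,\frac34)$ and apply Lemma~\ref{moving.lem} and \eqref{moment.eq} to get
\[
g(1,0)\le CM\int(\sqrt n+|z|)\,d\gamma\le C\sqrt n\,M.\qedhere
\]
\end{proof}

\begin{lemma}\label{duhamel.lem}
For every weight with finite heat extension and $L<\infty$,
\begin{equation}\label{duhamel.eq}
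\log P_tw(x)-P_t\log w(x)=\frac12\int_0^tP_{t-s}g(s)(x)\,ds.
\end{equation}
\end{lemma}
\begin{proof}
Let $0<\delta<t$ and $k=u(t,x)$. On $[\delta,t]\times\rn$ the function $g$ is bounded and $v$ grows at most linearly. Thus Duhamel's formula applies to \eqref{flow.eq}, and with \eqref{gap.eq} it gives
\begin{equation}\label{delta.eq}
P_{t-\delta}\Phi\big(u(\delta)/k\big)(x)=v(t,x)-P_{t-\delta}v(\delta)(x)=\frac12\int_\delta^tP_{t-s}g(s)(x)\,ds.
\end{equation}
The left hand side is at most $P_t\Phi(w/k)(x)$ by Jensen's inequality. Since $u(\delta)\to w$ almost everywhere, Fatou's lemma shows that it converges to this value as $\delta\to0$. By \eqref{gap.eq}, the limit is the left hand side of \eqref{duhamel.eq}.
\end{proof}

\begin{proposition}\label{heat.prop}
We have $H\le C\sqrt n\,M$ and $A\le C\sqrt n\,H$.
\end{proposition}
\begin{proof}
It suffices to bound \eqref{duhamel.eq} at $(t,x)=(1,0)$. The integral over $(0,\frac12)$ is at most $C\sqrt n\,M$ by Lemma~\ref{moving.lem}. The integral over $(\frac12,1)$ is at most $L^2$, and Lemma~\ref{gradient.lem} applies.

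Let $\beta$ be the normalized indicator of $B(0,\sqrt n)$, and $\beta_0:=\beta(0)$. As observed in \cite[Section~4]{SZ}, Stirling's formula gives
\begin{equation}\label{stirling.eq}
\beta_0\le C\sqrt n\,(2\pi e)^{-n/2},\qquad\text{hence}\qquad\beta\le C\sqrt n\,p_1.
\end{equation}
Using \eqref{gap.eq} twice with $k=u(1,0)$, we find
\[
J_\beta\le\int\beta\,\Phi(w/k)\le C\sqrt n\int p_1\Phi(w/k)\le C\sqrt n\,H.
\]
By invariance, the same bound holds for every ball.
\end{proof}

\begin{remark}\label{measure.rmk}
Let $u(t)=P_t\omega$ for a non-zero positive measure $\omega$ with finite heat extension and $M<\infty$. Let $w$ be the density of its absolutely continuous part, so that $u(\delta)\to w$ almost everywhere. Lemmas~\ref{fixed.lem}--\ref{gradient.lem}, formula \eqref{delta.eq} and the bound for its right hand side are unchanged. Fatou's lemma and Jensen's inequality give $\Phi(P_tw/P_t\omega)\le C\sqrt n\,M$ everywhere. Thus $P_t\omega$ is bounded by a fixed multiple of $P_tw$. Letting $t\to0$, we see that $\omega$ is absolutely continuous.
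\end{remark}

\subsection{Case of finite Carleson norm: balls}\label{balls.sec}
Proposition~\ref{heat.prop} gives $A\le CnM$. This proves Theorem~\ref{main.thm} for $n\le n_0$, whatever the absolute constant $n_0$ is. We now assume $n>n_0$ with $n_0$ large, and set
\[
K:=\sqrt n\,M,\qquad\sigma:=1/n,\qquad\tau:=1/\sqrt n.
\]
We know that $H+L^2\le CK$, and we have to show $J_\beta\le CK$. We replace $\beta$ by the probability density
\[
\psi:=\kappa*\beta,\qquad\text{where}\qquad\kappa:=\int_0^\infty ne^{-ns}p_s\,ds.
\]

\begin{lemma}\label{psi.lem}
The following hold.
\begin{enumerate}
\item[(i)] $\beta\le C\psi$ and $|\nabla\psi|\le C\sqrt n\,\psi$.
\item[(ii)] $c\psi\le P_s\psi\le(P_s(\psi^2))^{1/2}\le C\psi$ for $0<s\le\sigma$.
\item[(iii)] $\int\kappa(y)e^{a|y|}\,dy\le2e^{2a^2}$ for $0\le a\le\sqrt n/2$.
\item[(iv)] $\fint_0^\tau P_t\psi\,dt\le C\,\kappa*p_1$.
\end{enumerate}
\end{lemma}
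\begin{proof}
Let $0<s\le\sigma$. The event $\{-3\le G_1\le-2,\ |G|^2-G_1^2\le2n\}$ has probability at least $c$. On it, $|G|^2\le3n$ and
\[
|\sqrt n\,e_1+\sqrt s\,G|^2-n=\sqrt s\,\big(2\sqrt n\,G_1+\sqrt s\,|G|^2\big)<0.
\]
Since $P_s\beta$ is radial and non-increasing, it follows that $P_s\beta\ge c\beta$. Integration in $s$ gives $\psi\ge c\beta$, and convolution with $\kappa$ gives $P_s\psi\ge c\psi$.

The function $\psi$ is positive, radial, non-increasing and $C^1$, and it solves $\Delta\psi=2n(\psi-\beta)$. For $r\le\sqrt n$ this implies
\[
-\psi'(r)=r^{1-n}\int_0^r2n(\beta-\psi)\varrho^{n-1}\,d\varrho\le2r\beta_0\le C\sqrt n\,\psi(r).
\]
For $r>\sqrt n$, the function $\eta:=-\psi'/\psi\ge0$ solves $\eta'=\eta^2-\frac{n-1}r\eta-2n$. Thus $\eta'\ge\frac49\eta^2$ wherever $\eta\ge3\sqrt n$. As $\eta$ does not blow up at a finite radius, $\eta<3\sqrt n$. This proves (i). Consequently, $\frac12\Delta(\psi^2)=\psi\Delta\psi+|\nabla\psi|^2\le Cn\psi^2$. So $P_s(\psi^2)\le e^{Cns}\psi^2$, which completes (ii).

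For (iii), note that $\kappa$ is the density of $\sqrt{\theta/n}\,G$, where $\theta$ is an independent standard exponential variable. Since $a\sqrt{\theta/n}\,|G|\le\theta/4+a^2|G|^2/n$, the integral is at most $\frac43(1-2a^2/n)^{-n/2}\le2e^{2a^2}$.

For (iv) it suffices to show that $\bar\beta:=\fint_0^\tau P_t\beta\,dt\le Cp_1$. Write $|y|^2=n+\xi$, so that $p_1(y)=(2\pi e)^{-n/2}e^{-\xi/2}$. By \eqref{stirling.eq} we need
\[
\bar\beta(y)\le C\beta_0\,n^{-1/2}e^{-\xi/2}.
\]
If $\xi\le-\sqrt n$, this follows from $\bar\beta\le\beta_0$. If $|\xi|\le8\sqrt n$, we use the Newtonian kernel
\begin{equation}\label{newton.eq}
\int_0^\infty p_t(y)\,dt=\frac{2\,|y|^{2-n}}{n(n-2)|B(0,1)|}.
\end{equation}
It is superharmonic, so convolution with $\beta$ does not increase it, and
\[
\bar\beta(y)\le\frac1\tau\cdot\frac{2\beta_0}{n-2}\Big(1+\frac\xi n\Big)^{1-n/2}\le C\beta_0\,n^{-1/2}e^{-\xi/2}.
\]
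If $\xi\ge8\sqrt n$, we use $\beta(x)\le\beta_0e^{n-|x|^2}$. For $t\le\tau\le\frac18$ this gives
\[
P_t\beta(y)\le\beta_0\exp\Big(n-\frac{n+\xi}{1+2t}\Big)\le\beta_0e^{2\sqrt n-4\xi/5}\le\beta_0e^{-2\sqrt n/5}e^{-\xi/2}.\qedhere
\]
\end{proof}

We already know that $w\in A_\infty$. Hence $w$ is doubling, $u(t)$ grows at most polynomially, and its derivatives are bounded by multiples of $u(t)$, locally uniformly in $t>0$. All moments of $\psi$ are finite. This justifies the integrations by parts and the absorption arguments below. For smooth convex $\Theta\ge0$, which will be one of $\Phi(s)$, $\log(1+1/s)$ and $s$, we have
\begin{equation}\label{energy.eq}
\frac d{dt}\int\psi\,\Theta(u)=-\frac12\int\psi\,u^2\Theta''(u)\,g-\frac12\int u\,\Theta'(u)\,\nabla v\cdot\nabla\psi.
\end{equation}
Jensen's inequality and Lemma~\ref{psi.lem}(iv) give
\begin{equation}\label{average.eq}
\fint_0^\tau\int\psi\,\Theta(u(t))\,dy\,dt\le C\int\kappa\,P_1\Theta(w).
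\end{equation}
Moreover, $\psi$ is an average of translates of $\beta$, so
\begin{equation}\label{psicar.eq}
\int_0^\tau\int\psi\,g\,dy\,dt\le M.
\end{equation}

The main estimate concerns the variation of $u$ in time. Define
\[
m(t):=\int\psi\,u(t),\qquad V(a,b):=\int_a^b\int\psi\,|\partial_tu|\,dy\,dt,
\]
with $u(0)=w$. Lemma~\ref{psi.lem}(ii) shows that
\begin{equation}\label{mstep.eq}
c\,m(t)\le m(t+s)\le C\,m(t)\qquad(t\ge0,\ 0\le s\le\sigma).
\end{equation}

\begin{lemma}\label{variation.lem}
Let $2\sigma\le a<b\le\tau$. If $b\ge a+\sigma$ and $k\in\R$, then
\begin{equation}\label{weighted.eq}
\int_{a+\sigma}^b\int\psi\,|u-k|\sqrt g\,dy\,dt\le C\sqrt{(b-a)M}\,\Big(\int\psi\,|u(a)-k|+V(a,b)\Big).
\end{equation}
There is an absolute constant $c_0>0$ such that if $n(b-a)M\le c_0$, then
\begin{equation}\label{variation.eq}
V(a,b)\le C\Big(\sqrt{K/(na)}+\sqrt{n(b-a)M}\Big)\,m(a).
\end{equation}
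\end{lemma}
\begin{proof}
Let $U:=|u(a)-k|+\int_a^b|\partial_tu|\,dt$. For $a+\sigma\le t\le b$ we have
\[
|u(t)-k|\le P_\sigma|u(t-\sigma)-k|\le P_\sigma U.
\]
Hence the left hand side of \eqref{weighted.eq} is at most $\int U\int_a^bP_\sigma\big(\psi\sqrt{g(t)}\big)\,dt\,dy$. By the Cauchy--Schwarz inequality and Lemma~\ref{psi.lem}(ii),
\[
\int_a^bP_\sigma\big(\psi\sqrt{g(t)}\big)\,dt\le C\psi\int_a^b\big(P_\sigma g(t)\big)^{1/2}\,dt\le C\psi\sqrt{(b-a)M}.
\]
The last step uses the second part of Lemma~\ref{fixed.lem}, which applies because $\tau\le\frac16=n\sigma/6$. This proves \eqref{weighted.eq}.

For $t>\sigma$ we write $\partial_tu(t,x)=\frac12\int\nabla p_\sigma(x-y)\cdot\nabla u(t-\sigma,y)\,dy$. For every unit vector $e$,
\[
\int\psi(x)\,|e\cdot\nabla p_\sigma(x-y)|\,dx\le\sigma^{-1/2}\big(P_\sigma(\psi^2)(y)\big)^{1/2}\le C\sqrt n\,\psi(y).
\]
Therefore
\begin{equation}\label{dt.eq}
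\int\psi\,|\partial_tu(t)|\le C\sqrt n\int\psi\,u(t-\sigma)\sqrt{g(t-\sigma)}.
\end{equation}
If $a\le t\le a+2\sigma$, then $g(t-\sigma)\le2L^2/a\le CK/a$, and $m(t-\sigma)\le Cm(a)$ by \eqref{mstep.eq}. Thus
\[
V(a,a+2\sigma)\le C\sqrt{K/(na)}\,m(a).
\]
If $b>a+2\sigma$, then \eqref{dt.eq} and \eqref{weighted.eq} with $k=0$ give in addition
\[
V(a+2\sigma,b)\le C\sqrt{n(b-a)M}\,\big(m(a)+V(a,b)\big).
\]
We add the two estimates and, for $c_0$ small, absorb $V(a,b)$ into the left hand side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.thm}]
By invariance and \eqref{bmo.eq}, it remains to prove $J_\beta\le CK$ under the normalization $u(1,0)=1$. Then $|v(1,y)|\le L|y|$. We will often use that $n\tau M=K$. Let $\eps\le c_0$ be a small absolute constant.

\smallskip\noindent\emph{Case 1: $K\le\eps$.}
Put $F(t):=\int\psi\,\Phi(u(t))$. We may assume $L\le1$. Then \eqref{elem.eq} and Lemma~\ref{psi.lem}(iii) give
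\[
\int\kappa\,\Phi(u(1))\le L^2\int\kappa\,|y|^2e^{|y|}\,dy\le CK.
\]
By \eqref{average.eq} and \eqref{PPhi.eq}, the mean of $F$ over $(0,\tau)$ is at most $CK$. Choose $t_0\in[\tau/2,\tau]$ with $F(t_0)\le CK$, and note that $t_0\ge3\sigma$. By \eqref{elem.eq},
\[
\int\psi\,|u(t_0)-1|\le C\sqrt K.
\]
Let $X:=\int\psi\,|u(2\sigma)-1|$. From \eqref{variation.eq} we get
\[
V(2\sigma,\tau)\le C\sqrt K\,m(2\sigma)\le C\sqrt K\,(1+X),
\]
while $X\le C\sqrt K+V(2\sigma,\tau)$. If $\eps$ is small enough, it follows that $X+V(2\sigma,\tau)\le C\sqrt K$.

Now we integrate \eqref{energy.eq} with $\Theta=\Phi$, for which $u\Phi'(u)=u-1$ and $u^2\Phi''(u)=1$. By \eqref{psicar.eq}, Lemma~\ref{psi.lem}(i) and \eqref{weighted.eq} with $k=1$,
\begin{align*}
F(3\sigma)&\le F(t_0)+M+C\sqrt n\int_{3\sigma}^\tau\int\psi\,|u-1|\sqrt g\,dy\,dt\\
&\le CK+C\sqrt{n\tau M}\,\sqrt K\le CK.
\end{align*}
Finally, $\beta\le CP_{3\sigma}\psi$ by Lemma~\ref{psi.lem}(i) and (ii). So \eqref{gap.eq} and \eqref{PPhi.eq} give
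\[
J_\beta\le\int\beta\,\Phi(w)\le C\int\psi\,P_{3\sigma}\Phi(w)\le C\big(F(3\sigma)+H\big)\le CK.
\]

\smallskip\noindent\emph{Case 2: $K>\eps$.}
Additive absolute constants are now harmless, and we estimate the two terms of $J_\beta$ separately.

Let $\Psi(s):=\log(1+1/s)$ and $E(t):=\int\psi\,\Psi(u(t))$. The function $\Psi$ is convex, with $|s\Psi'(s)|\le1$ and $s^2\Psi''(s)\le1$. By \eqref{energy.eq}, \eqref{psicar.eq} and the Cauchy--Schwarz inequality,
\[
\int_0^\tau|E'|\,dt\le M+C\sqrt{n\tau M}\le CK.
\]
Writing $\Psi(s)=\log(1+s)-\log s$ and using the concavity of the first term, we get
\[
P_1\Psi(w)(y)\le\Psi(u(1,y))+H\le\log2+L|y|+H.
\]
So the mean of $E$ over $(0,\tau)$ is at most $CK$, by \eqref{average.eq} and Lemma~\ref{psi.lem}(iii). Therefore $E\le CK$ on all of $(0,\tau)$. Fatou's lemma as $t\to0$ gives
\[
-\int\beta\log w\le\int\beta\,\Psi(w)\le C\int\psi\,\Psi(w)\le CK.
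\]

It remains to show that $\log\int\beta w\le CK$. If $K\ge\log n$, this follows from \eqref{stirling.eq}. Let $K<\log n$. By \eqref{variation.eq}, there are absolute constants $C_1\ge2$ and $c_1>0$ such that, with $a_0:=C_1(1+K)\sigma$,
\[
m(b)\ge m(a)-V(a,b)\ge\tfrac12m(a)\qquad\text{if}\quad a_0\le a<b\le\tau,\quad b-a\le\frac{c_1}{nM}.
\]
Any $t\in(0,\tau]$ can be reached from $0$ by at most $1+na_0$ steps as in \eqref{mstep.eq}, followed by at most $1+n\tau M/c_1$ steps of the kind just described. Both numbers are at most $CK$, so $m(0)\le e^{CK}m(t)$. We average in $t$ and use \eqref{average.eq} with $\Theta(s)=s$. Since $L^2\le C\log n\le n/4$, Lemma~\ref{psi.lem}(iii) applies with $a=L$, and
\[
\int\beta w\le Cm(0)\le Ce^{CK}\int\kappa\,u(1)\le Ce^{CK}\int\kappa\,e^{L|y|}\,dy\le Ce^{CK}.\qedhere
\]
\end{proof}

\subsection{Case of finite weight constant}

\begin{proof}[Proof of Theorem~\ref{converse.thm}]
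Let $B_j:=B(0,2^j)$ for $j\ge0$, and normalize $w_{B_0}=1$. By Jensen's inequality and \eqref{gap.eq},
\[
\Phi\big(w_{B_j}/w_{B_{j+1}}\big)\le\fint_{B_j}\Phi\big(w/w_{B_{j+1}}\big)\le2^nA.
\]
Hence \eqref{elem.eq} gives $|\log w_{B_j}|\le j\delta$, where $\delta:=C_n(\sqrt A+A)$. Next,
\[
(1+|y|)\,p_1(y)\le\sum_{j\ge0}\theta_j\frac{1_{B_j}(y)}{|B_j|},\qquad\theta_j:=C_ne^{-4^j/10}.
\]
So $u(1,0)$ and $|\nabla u(1,0)|$ are at most $\sum_j\theta_je^{j\delta}$, while $u(1,0)\ge c_n$. By invariance, $w$ has finite heat extension and $L<\infty$. Since $p_{1-s}\ge c_n$ on $B_0$ for $0<s<\frac12$, Lemma~\ref{duhamel.lem} gives
\begin{equation}\label{MH.eq}
M\le C_nH.
\end{equation}
It therefore suffices to estimate $J_{p_1}$.

If $A\le1$, then $\delta\le C_n\sqrt A$, and \eqref{gap.eq} and \eqref{elem.eq} give
\[
J_{p_1}\le\int p_1\Phi(w)\le\sum_j\theta_j\big(A+\Phi(w_{B_j})\big)\le\sum_j\theta_j\big(A+j^2\delta^2e^{j\delta}\big)\le C_nA.
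\]
If $A>1$, then $\delta\le C_nA$. From $\log_+(1/w)\le j\delta+1+\Phi(w/w_{B_j})$ we obtain
\[
-\int p_1\log w\le\sum_j\theta_j\,(j\delta+1+A)\le C_nA.
\]
Since $j\delta-4^j/20\le\delta\log_4(20\delta)$ for all $j$, we also have
\[
\log\int p_1w\le\log\sum_j\theta_je^{j\delta}\le C_nA\log(e+A).\qedhere
\]
\end{proof}

\section{An application to elliptic measure under the Dahlberg--Kenig--Pipher condition}\label{dkp.sec}
\noindent Let $n\ge2$ and $\Lambda\ge1$. A real matrix $\mathbf A$ is $\Lambda$-elliptic if $|\mathbf A|\le\Lambda$ and $\mathbf A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2$ for all $\xi$. Let $\mathbf A$ be a measurable field of such matrices on $\ree_+=(0,\infty)\times\rn$. Let $\omega$ be the elliptic measure of $-\dv\mathbf A\nabla$ with pole at infinity, as constructed in \cite{BTZ}. It is doubling, with a constant depending only on $n$ and $\Lambda$.

\begin{definition}
With the infimum taken over constant $\Lambda$-elliptic matrices, put
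\[
\alpha_2(r,x)^2:=\inf_{\mathbf A_0}\fint_{r/2}^r\fint_{B(x,r)}|\mathbf A-\mathbf A_0|^2,\qquad d\nu:=\alpha_2(r,x)^2\,\frac{dx\,dr}r.
\]
The \emph{weak Dahlberg--Kenig--Pipher condition} is that $\car\nu<\infty$.
\end{definition}

Fix a smooth radial function $\varphi$ with $1_{B(0,1/2)}\le\varphi\le1_{B(0,1)}$. Define $\tilde\mu_w$ like $\mu_w$, with $\varphi$ in place of $\phi$. We quote two results in the form given in \cite[Section~4]{BES}.

\begin{lemma}[{\cite[Theorem 4.1]{BTZ}}]\label{btz.lem}
If $\car\nu<\infty$, then $d\omega=w\,dx$ for a weight $w$, and $\car{\tilde\mu_w}\le C(n,\Lambda,\varphi)\car\nu$.
\end{lemma}

\begin{lemma}[{\cite[Corollary 12]{K1}}]\label{korey.lem}
If $w$ is a doubling weight, then $\car{\mu_w}$ and $\car{\tilde\mu_w}$ are comparable, with constants depending only on $n$, $\varphi$ and the doubling constant.
\end{lemma}

Combining them with Theorem~\ref{main.thm} gives the following. In \cite{BES} the powers are $1/2$ and $1/4$, and $\car\nu$ has to be small.

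\begin{theorem}
If $\mathbf A$ satisfies the weak Dahlberg--Kenig--Pipher condition, then $w=d\omega/dx$ satisfies
\[
\log[w]_{A_\infty}\le C(n,\Lambda)\car\nu,\qquad\bmo{\log w}\le C(n,\Lambda)\big(\car\nu^{1/2}+\car\nu\big).
\]
\end{theorem}

Both powers are optimal as $\car\nu\to0$. To see this, fix a non-zero $f\in C_c^\infty(\rn)$ with $0\le f\le1$. In the coordinates $(r,x)$ take $\mathbf A=\operatorname{diag}(1+\eps f(x),1,\dots,1)$. Then $\alpha_2(r,x)\le C_f\,\eps r$ and $\int\alpha_2(r,x)^2dx\le C_f\,\eps^2$, so $\car\nu\le C_f\,\eps^2$. The function $r$ is a positive solution vanishing on the boundary. By the boundary Harnack principle it is the Green function with pole at infinity, and its conormal derivative is $w=1+\eps f$. Thus $\bmo{\log w}\ge c_f\,\eps$, and $\log[w]_{A_\infty}\ge c_f\,\eps^2$ by \eqref{bmo.eq}.

\section{Further Remarks}
\subsection{Sharpness}\label{sharp.sec}

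\begin{proposition}
Let $n\ge1$.
\begin{enumerate}
\item[(a)] For every $0<\eps\le1$ there is a weight with $M\le C\eps^2/\sqrt n$, $A\ge c\eps^2$ and $\bmo{\log w}\ge c\eps$.
\item[(b)] For $a\ge4$, the weight $w=\exp(a1_{\{x_1>0\}})$ has $M\le C_na$, $A\ge a/4$ and $\bmo{\log w}\ge a/2$.
\item[(c)] For large $a$, the weight $w=|x_1|^a$ has $M\ge c_nA\log(e+A)$, and $A\to\infty$ as $a\to\infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Take $w=1+\eps f$ with $f(x):=\min\{1,(|x|-\sqrt n)_+\}$. By \eqref{bmo.eq}, the bound for $A$ follows from the one for $\bmo{\log w}$. Since $\Phi(w)\le\eps^2$, we have $H\le\eps^2$ by \eqref{gap.eq}. Together with \eqref{MH.eq}, this settles any bounded range of dimensions. So let $n$ be large.

Let $S$ be the shell $\{\sqrt n<|x|<\sqrt n+1\}$. As $u\ge1$, we have $g(t)\le\eps^2|P_t\nabla f|^2\le\eps^2P_t1_S$. The Newtonian potential of $S$ is largest at the origin, so \eqref{newton.eq} gives
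\[
M\le\eps^2\sup_x\int_0^\infty P_t1_S(x)\,dt=\frac{2\eps^2}{n-2}\int_{\sqrt n}^{\sqrt n+1}r\,dr\le\frac{C\eps^2}{\sqrt n}.
\]
Now let $y$ be uniformly distributed in $B(0,\sqrt{n/2})$, and put $x=\sqrt{n/2}\,e_1+y$. Then
\[
|x|^2-n=\sqrt{2n}\,y_1+(|y|^2-n/2).
\]
As $n\to\infty$, the coordinate $y_1$ converges in law to a centered Gaussian of variance $\frac12$, while $|y|^2-n/2$ is bounded in probability. Thus $|x|-\sqrt n$ converges in law to a centered Gaussian of variance $\frac14$. Each of the sets $\{f=0\}$ and $\{f=1\}$ therefore fills a fixed proportion of the ball $B(\sqrt{n/2}\,e_1,\sqrt{n/2})$. This gives $\bmo{\log w}\ge c\eps$.

(b) Clearly $H\le a$, so \eqref{MH.eq} applies. The lower bounds come from the unit ball, on which $\log w_B-(\log w)_B\ge a/2-\log2$.

(c) On every ball, $\sup_B\log|x_1|-\fint_B\log|x_1|\le C_n$. Hence $A\le C_na$. On the other hand, by Stirling's formula,
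\[
H\ge\log\mathbb E|G_1|^a-a\,\mathbb E\log|G_1|\ge\tfrac12a\log a-Ca.
\]
Proposition~\ref{heat.prop} gives $M\ge c_na\log a\ge c_nA\log(e+A)$ for large $a$. Then $A\to\infty$ by Theorem~\ref{converse.thm}.
\end{proof}

For small $A$, Theorem~\ref{converse.thm} is optimal because of Theorem~\ref{main.thm}. We have not determined the best dependence on $n$ in Theorem~\ref{converse.thm} or in the linear term of the BMO bound. Also, our estimates are global, and we do not treat the localized version of the theorem in \cite[Section~3.1]{BES}.

\subsection{A non-doubling example}\label{example.sec}
The example quoted in \cite{BTZ} to show the need for doubling is $w(x)=\min\{k,1/|x|\}$, which fails to be in $A_\infty$ on the line. For the Gaussian kernel its Carleson norm is infinite, as Theorem~\ref{main.thm} predicts. Indeed, the weights $Rw(Rx)/(2\log R)$ all have the same Carleson norm. As $R\to\infty$, their heat extensions converge to $p_t(x)$ together with their gradients. Since $|\nabla\log p_t(x)|^2=x^2/t^2$ has infinite integral over $(0,\frac12)\times(-1,1)$, Fatou's lemma gives $M=\infty$. We make no claim about removing the doubling hypothesis for other kernels.

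\subsection{The Fujii--Wilson constant}
It is also asked in \cite{BES} whether there are similar results for other $A_\infty$ constants. Let $[w]_{FW}:=\sup_Q\big(\int_Qw\big)^{-1}\int_Q\mathcal M(w1_Q)$, where $Q$ runs over cubes and $\mathcal M$ is the maximal operator over cubes. If $\car{\mu_w}\le c_n$, then
\[
([w]_{FW}-1)^2\approx\bmo{\log w}^2\approx\log[w]_{A_\infty}\approx\car{\mu_w},
\]
with constants depending only on $n$. The last comparison is contained in Theorems~\ref{main.thm} and~\ref{converse.thm}. The middle one follows from \eqref{bmo.eq} in one direction, and from \eqref{gap.eq}, \eqref{elem.eq} and the John--Nirenberg inequality in the other. Claros and Rela \cite{CR} proved that $\bmo{\log w}\le C_n([w]_{FW}-1)$ when $[w]_{A_\infty}\le2$. Finally, $\mathcal M(w1_Q)\le w_Q+\mathcal M((w-w_Q)1_Q)$. The $L^2$ bound for $\mathcal M$ and the John--Nirenberg inequality then give
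\[
[w]_{FW}-1\le C_n\sup_Q\Big(\fint_Q|w/w_Q-1|^2\Big)^{1/2}\le C_n\bmo{\log w}.
\]

\end{document}
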